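\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\kc}{\textsc{$k$-Center}}
\newcommand{\nkc}{\textsc{Norm $k$-Clustering}}
\newcommand{\lra}{\textsc{Column-Sum Rank-$k$ Approximation}}
\newcommand{\tcol}{\textsc{$3$-Coloring}}

\title{Parameterized Approximation Schemes for Clustering\\ and Low-Rank Approximation in $\ell_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give efficient parameterized approximation schemes for three fitting problems in the $\ell_1$ norm, in unrestricted dimension $d$.
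First, we compute a $(1+\eps)$-approximation for \kc{} on $n$ points deterministically in time $2^{O(k\log k/\eps^2)}nd$.
A reduction from \tcol{} shows that improving the exponent to $(k/\eps^2)^{1-\gamma}$ would color $N$-vertex graphs in time $2^{O(N^{1-\gamma})}$.
Second, we extend the scheme to every objective that is a monotone norm of the distances to the centers. This gives the $\ell_1$ counterpart of the Euclidean theorem of Abbasi et al.\ [FOCS 2023].
Third, we compute a $(1+\eps)$-approximate best rank-$k$ approximation of a real matrix in the induced $\ell_1\to\ell_1$ norm, deterministically and in time $2^{\poly(k/\eps)}$ times a polynomial in the input size.
\end{abstract}

\section{Introduction}

A basic task in data analysis is to describe many points by a few representatives or by a subspace of small dimension.
When the points are histograms or probability distributions, the error is naturally measured in the $\ell_1$ norm, and the dimension is typically large.
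In this paper we study such problems when every point has to be described well.

In \kc{} we are given a set $P$ of $n$ points in $\R^d$. The goal is to find a set $X\subseteq\R^d$ of at most $k$ centers that minimizes the largest $\ell_1$ distance from a point of $P$ to $X$.
In \nkc{} we minimize an arbitrary monotone norm of the vector of these $n$ distances. This covers, for example, priority $k$-center, ordered $k$-median and socially fair $k$-median.
In \lra{} we are given a $d\times n$ matrix $A$, and we seek a real matrix $B$ of rank at most $k$ that minimizes
\[
\|A-B\|_{1\to1}=\max_{i}\sum_j|A_{ji}-B_{ji}|.
\]
Equivalently, we seek a $k$-dimensional subspace whose largest $\ell_1$ distance to a column of $A$ is minimum. The optimum is the Kolmogorov $k$-width of the set of columns in $\ell_1^d$.

We are interested in \emph{efficient parameterized approximation schemes} (EPASes). These are $(1+\eps)$-approximation algorithms whose running time is a function of $k$ and $\eps$ times a fixed polynomial in the input size. In particular, the dependence on $d$ must be polynomial.

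\paragraph{Previous results on clustering}
The greedy algorithm of Gonzalez~\cite{Gon} is a $2$-approximation for \kc{} in any metric. When $k$ is part of the input, this ratio is optimal already in the $\ell_1$ plane unless P${}={}$NP~\cite{FG}.
Approximation schemes are known in every fixed dimension~\cite{AP}.
For Euclidean space of any dimension, B\u{a}doiu, Har-Peled and Indyk~\cite{BHI} gave an EPAS, which was sped up to time $2^{O(k\log k/\eps)}nd$ by B\u{a}doiu and Clarkson~\cite{BC}.

Abbasi et al.~\cite{Abb} raised the general question of which objectives and metric spaces admit an EPAS. They gave one for \nkc{} in Euclidean spaces and in doubling, bounded treewidth and planar metrics.
The list was extended to minor-free~\cite{BP} and fat-minor-free~\cite{Fat} metrics.
None of these results covers high-dimensional $\ell_1$.

The known results close to $\ell_1$ are weaker.
For the sum of distances, sampling gives fast schemes for several non-Euclidean distance measures~\cite{ABS}, but a sample can miss the points that determine the maximum.
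For binary strings and binary centers, \kc{} has schemes in which the exponent of $n$ depends on $k$ and $\eps$~\cite{JXL,FGPS}. In that setting there is no EPAS even for $k=1$, unless FPT${}={}$W[1]~\cite{CLPPS}.
The Euclidean algorithms rely on a few points that determine a good center. Carmel, Guo, Jiang and Krauthgamer~\cite{CGJK} showed that in $\ell_1$ such weak coresets need size exponential in $d$ already for $k=1$, although the optimal \emph{value} is preserved by a subset of dimension-free size.

\paragraph{Previous results on low-rank approximation}
The singular value decomposition solves the problem for the Frobenius norm and for the induced $\ell_2\to\ell_2$ norm.
For the entrywise $\ell_1$ norm, which adds up the errors of the columns, there are approximation algorithms~\cite{SWZ} and approximation schemes for fixed rank~\cite{Ban,MW}.
The column-sum norm was studied by Fomin, Golovach, Panolan and Simonov~\cite{FGPS} over $\mathrm{GF}(2)$. Their scheme runs in time $d^{O(1)}n^{O(2^{4k}/\eps^4)}$, and it uses the fact that a binary matrix of rank $k$ has at most $2^k$ distinct columns.
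For real matrices we are not aware of an earlier approximation scheme, even for fixed $k$.

\paragraph{Our results}
We show that all three problems have an EPAS in $\ell_1$.
For \kc{} the algorithm is deterministic and runs in time $2^{O(k\log k/\eps^2)}nd$ (Theorem~\ref{thm:center}).
For \nkc{} it is randomized, and its dependence on the parameters is $2^{O(k^2\eps^{-3}\log(2k/\eps))}$ (Theorem~\ref{thm:norm}).
For \lra{} it is deterministic, and the dependence is $2^{\poly(k/\eps)}$ (Theorem~\ref{thm:rank}). By transposition, this also solves the problem for the induced $\ell_\infty\to\ell_\infty$ norm.
To our knowledge, no EPAS was known for any of the three problems.

Our exponent for \kc{} is quadratic in $1/\eps$, while the Euclidean one is linear. We explain this difference by reducing \tcol{} on $N$ vertices to instances with $k/\eps^2=O(N)$ (Theorem~\ref{thm:lower}).
Recent preprints refute the Exponential Time Hypothesis~\cite{Ant,OAI}, so we state this result as an unconditional reduction. We know of no algorithm for \tcol{} with running time $2^{O(N^{1-\gamma})}$ for a constant $\gamma>0$.

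Like the algorithm of~\cite{BHI}, our schemes repeatedly pick a badly served point and guess how the optimum serves it.
However, we never solve the problem on the points picked so far. We pass them to online learners, one for each coordinate.
The error bound of each learner scales with the data in its own coordinate and has no additive constant. The bounds can therefore be summed over all coordinates without any dependence on $d$.

\paragraph{Organization of the paper}
Section~\ref{sec:prelim} fixes notation and lists two standard facts.
Section~\ref{sec:lower} contains the reduction from \tcol.
The schemes for \kc, \nkc{} and \lra{} are given in Sections~\ref{sec:center}, \ref{sec:norm} and~\ref{sec:rank}.
Section~\ref{sec:further} lists open questions.

\section{Definitions and Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and denote the $i$-th unit vector by $e_i$.
A norm without a subscript is always the $\ell_1$ norm, and $\dist(p,X)=\min_{x\in X}\|p-x\|$.
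The optimum of the instance under discussion is $\OPT$.
Inputs are rational and $\eps\in(0,1]$. Decreasing $\eps$ by a factor of at most $2$, we may assume in our algorithms that $1/\eps$ is an integer.
The distance from a point to a subspace, or to a polyhedron given by a linear program, can be computed in polynomial time by linear programming.

The first fact follows from Cramer's rule. It is the principle behind Auerbach bases and barycentric spanners~\cite{AK}.

\begin{lemma}\label{lem:cramer}
Let $S$ be a compact set that spans a $k$-dimensional space, and let $u_1,\dots,u_k\in S$ maximize $|\det(u_1,\dots,u_k)|$.
If a vector has coefficient $\lambda$ at $u_l$ in this basis, then substituting it for $u_l$ multiplies the determinant by $\lambda$.
In particular, all coefficients of vectors of $S$ lie in $[-1,1]$.
\end{lemma}

The second fact combines the small sample spaces of~\cite{ABI} with the fourth moment method~\cite{Ber}.

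\begin{lemma}\label{lem:four}
Given $N$, one can construct in time $\poly(N)$ a set $\Omega$ and functions $\chi_0,\dots,\chi_N\colon\Omega\to\{-1,1\}$ such that for every $\lambda\in\R^{N+1}$,
\[
\frac1{|\Omega|}\sum_{\omega\in\Omega}\Big|\sum_v\lambda_v\chi_v(\omega)\Big|\ \ge\ \frac{\|\lambda\|_2}{\sqrt3}.
\]
\end{lemma}

\begin{proof}
Take uniform $4$-wise independent signs on a sample space of polynomial size~\cite{ABI}.
The sum $S=\sum_v\lambda_v\chi_v$ has $\mathbb{E}S^2=\|\lambda\|_2^2$ and $\mathbb{E}S^4\le3\|\lambda\|_2^4$.
The claim follows from H\"older's inequality $\mathbb{E}S^2\le(\mathbb{E}|S|)^{2/3}(\mathbb{E}S^4)^{1/3}$.
\end{proof}

\section{A lower bound}\label{sec:lower}

The reduction rests on the observation that a single center can store about $1/\eps^2$ bits, each of which changes some distance by an $\eps$ fraction of the radius.

\begin{lemma}\label{lem:red}
Let $G$ be a graph on $[N]$ and let $g\in[N]$. Put $m=\lceil N/g\rceil$ and $\theta=1/(2\lceil\sqrt m\rceil)$.
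In polynomial time one can construct an instance of \kc{} with $k=6g$ such that $\OPT\le4$ if $G$ is $3$-colorable, and $\OPT>4+\theta/5$ otherwise.
\end{lemma}

\begin{proof}
Take $\Omega$ and $\chi_0,\dots,\chi_N$ from Lemma~\ref{lem:four}.
Let $x_v=\chi_v/|\Omega|\in\R^\Omega$ and $K=[-1/|\Omega|,1/|\Omega|]^\Omega$.
For $y\in K$ put $\val(y,v)=\sum_\omega\chi_v(\omega)y_\omega$. Then
\[
\|y-x_v\|=1-\val(y,v),\qquad \|y+x_v\|=1+\val(y,v).
\]

Split $[N]$ into $g$ groups of size at most $m$.
An \emph{index} $i$ consists of a side (left or right), a group and a color $\col(i)\in[3]$, so there are $k$ indices.
Two vertex--color pairs $(v,s)$ and $(v',s')$ are \emph{in conflict} if $v=v'$ and $s\ne s'$, or if $vv'$ is an edge and $s=s'$.

The coordinates form five blocks: a left cube $\R^\Omega$, a right cube $\R^\Omega$, a name block $\R^k$, a padding block $\R^k$, and one last coordinate. The input points are as follows.
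\begin{itemize}
\item \textbf{(anchors)} For a left index $i$ we add the two points $a_i^\pm=(\pm x_0,0,2e_i,\pm3e_i,0)$. For a right index we add $a_i^\pm=(0,\pm x_0,2e_i,\pm3e_i,0)$.
\item \textbf{(choice points)} For each vertex $v$ we add a left choice point $(x_v,0,0,0,1+\theta)$ and a right choice point $(0,x_v,0,0,1+\theta)$.
\item \textbf{(conflict points)} For each left index $i$, right index $i'$ and vertices $v,v'$ such that $(v,\col(i))$ and $(v',\col(i'))$ are in conflict, we add $(-x_v,-x_{v'},2e_i+2e_{i'},0,0)$.
\end{itemize}

A \emph{standard center} for a left index $i$ is a point $(y_i,0,2e_i,0,0)$ with $y_i\in K$. Its distances to the input points are
\begin{center}
\begin{tabular}{ll}
$4\mp\val(y_i,0)$ & to the anchor $a_i^\pm$,\\
$4+\theta-\val(y_i,v)$ & to the left choice point of $v$,\\
at least $4+\theta$ & to every right choice point,\\
$4+\val(y_i,v)$ & to the conflict point of $(i,i',v,v')$,\\
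at least $6$ & to every conflict point that does not involve $i$.
\end{tabular}
\end{center}
Right indices are symmetric.

Suppose that $G$ has a proper $3$-coloring.
Let $S_i$ be the set of vertices in the group of $i$ that have color $\col(i)$.
The set of vectors $(\val(y,v))_{v=0}^N$ with $y\in K$ is compact and convex. Its support function is the left-hand side in Lemma~\ref{lem:four}, so it contains the Euclidean ball of radius $1/\sqrt3$ around the origin.
Since $\theta\sqrt{|S_i|}\le1/2$, there is $y_i\in K$ with $\val(y_i,v)=\theta$ for $v\in S_i$ and $\val(y_i,v)=0$ for all other $v\in\{0,\dots,N\}$.

The corresponding standard centers cover all anchors and choice points with radius $4$.
For the conflict point of $(i,i',v,v')$, we cannot have both $v\in S_i$ and $v'\in S_{i'}$. Hence one of these two centers covers it.

Conversely, suppose that $k$ centers cover all points with radius $4+\theta/5$.
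Anchors of different indices are at distance at least $10$, so no center covers anchors of two indices. Thus for each $i$ exactly one center $c_i$ covers both $a_i^+$ and $a_i^-$.
Let $Q_i$ be the axis-parallel box spanned by these two anchors. Then
\[
\|c_i-a_i^+\|+\|c_i-a_i^-\|=8+2\,\dist(c_i,Q_i),
\]
so $\dist(c_i,Q_i)\le\theta/5$.
Move $c_i$ to the nearest point of $Q_i$ and then set its padding block to zero.
We get standard centers that cover all choice and conflict points with radius $4+2\theta/5$.

By the table, each vertex $v$ has a left index $i$ with $\val(y_i,v)\ge3\theta/5$. Choose one and put $\sigma(v)=\col(i)$.
Define $\sigma'$ in the same way from the right indices.
If $(v,\sigma(v))$ and $(v',\sigma'(v'))$ were in conflict, the conflict point of the two chosen indices would be at distance at least $4+3\theta/5$ from every center.
So there are no such conflicts, which means that $\sigma=\sigma'$ is a proper coloring.
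\end{proof}

\begin{theorem}\label{thm:lower}
For every $g\in[N]$, \tcol{} on $N$ vertices reduces in polynomial time to $(1+\eps)$-approximating \kc{} in $\ell_1$ with $k=6g$ and $k/\eps^2=O(N)$.
In particular, let $\gamma\in(0,1)$. A $(1+\eps)$-approximation in time $2^{O((k/\eps^2)^{1-\gamma})}\poly(n,d)$, even just for $k=6$, would solve \tcol{} in time $2^{O(N^{1-\gamma})}$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:red} and take $\eps=\theta/20$. A $(1+\eps)$-approximation distinguishes the two cases, and $k/\eps^2=O(gm)=O(N)$.
\end{proof}

\section{Parameterized approximation scheme for \kc}\label{sec:center}

The main result of this section is the following.

\begin{theorem}\label{thm:center}
For $k\ge2$, a $(1+\eps)$-approximation for \kc{} in $\ell_1^d$ can be computed deterministically with $2^{O(k\log k/\eps^2)}nd$ arithmetic operations.
For $k=1$, $O(nd/\eps^2+d/\eps^3)$ operations suffice.
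\end{theorem}

Each center is maintained by a \emph{tracker} of size $M$, which stores a multiset of $M$ numbers for every coordinate.
\begin{itemize}
\item To \emph{start} the tracker at a point $p_0$, fill the $j$-th multiset with $M$ copies of the $j$-th coordinate of $p_0$.
\item To \emph{feed} it a point $p$, insert two copies of the $j$-th coordinate of $p$ into the $j$-th multiset, and then delete one smallest and one largest element. This is done for every $j$.
\item The \emph{position} of the tracker is the point whose $j$-th coordinate is the mean of the $j$-th multiset.
\end{itemize}

The next lemma says that a tracker predicts the incoming points almost as well as any fixed center. The proof views the update as a step of projected online gradient descent~\cite{Zin}, carried out for all thresholds on the real line at once.

\begin{lemma}\label{lem:tracker}
Suppose that a tracker of size $M$ is started at $p_0$ and fed $p_1,\dots,p_T$. Let $x_t$ be its position just before it receives $p_t$. Then for every $c\in\R^d$,
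\[
\sum_{t=1}^T\|x_t-p_t\|\ \le\ \Big(1+\frac1M\Big)\sum_{t=1}^T\|c-p_t\|+\frac{M+1}2\,\|c-p_0\|.
\]
\end{lemma}

\begin{proof}
Both sides are sums over the coordinates, so we may assume $d=1$.
Fix a threshold $\theta\notin\{c,p_0,\dots,p_T\}$ and call a number \emph{far} if $\theta$ lies between it and $c$.
Let $b_t=1$ if $p_t$ is far, and $b_t=0$ otherwise.
Let $N_t$ be the number of far elements in the multiset just before $p_t$ arrives. Then $N_1=Mb_0$.

The two deleted elements lie on opposite sides of $\theta$, unless all $M+2$ elements are on one side. Hence
\[
N_{t+1}=\min(N_t+1,M)\ \text{ if }b_t=1,\qquad N_{t+1}=\max(N_t-1,0)\ \text{ if }b_t=0.
\]
Let $s_t$ be the fraction of the multiset that $\theta$ separates from $p_t$ when $p_t$ arrives. So $s_t=1-N_t/M$ if $b_t=1$, and $s_t=N_t/M$ if $b_t=0$.
With $\Phi(N)=N(N+1)/(2M)$ we claim that
\begin{equation}\label{eq:pot}
s_t+\Phi(N_{t+1})-\Phi(N_t)\le\Big(1+\frac1M\Big)b_t .
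\end{equation}
If $b_t=0$, the left-hand side is $N_t/M-N_t/M=0$.
If $b_t=1$ and $N_t<M$, it is $1-N_t/M+(N_t+1)/M=1+1/M$.
If $b_t=1$ and $N_t=M$, it is $0$.

Summing~\eqref{eq:pot} over $t$ gives
\[
\sum_t s_t\le\Big(1+\frac1M\Big)\sum_t b_t+\frac{M+1}{2}\,b_0.
\]
Now integrate over $\theta\in\R$. The integral of $b_t$ is $|c-p_t|$. The integral of $s_t$ is the average distance from $p_t$ to the elements of the multiset, which is at least $|x_t-p_t|$.
\end{proof}

The algorithm is the search in Pseudocode~\ref{alg:center}. We run it with $k$ unstarted trackers of size $M=\lceil2/\eps\rceil$ and depth $D=\lfloor5k/\eps^2\rfloor+1$, and we output the best recorded solution.

\begin{algorithm}[t]
\SetAlgorithmName{Pseudocode}{}{}
\DontPrintSemicolon
$X\gets$ the positions of the started trackers; record $X$ if it is nonempty\;
\lIf{$D=0$}{\Return}
$p\gets$ a point of $P$ farthest from $X$ (any point if $X=\emptyset$)\;
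\For{$i\in[k]$}{
 make a copy of the trackers\;
 in the copy, feed $p$ to tracker $i$, or start it at $p$ if it is unstarted\;
 recurse on the copy with depth $D-1$\;
}
\caption{The search for \kc.}\label{alg:center}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:center}]
Let $o_1,\dots,o_k$ be optimal centers and let $r=\OPT$.
Follow the branch that always chooses an $i$ with $\|p-o_i\|\le r$.
Suppose that every solution recorded on this branch has radius greater than $(1+\eps)r$.
Then every point fed to a tracker is farther than $(1+\eps)r$ from its position.

If tracker $i$ is fed $T\ge1$ points, Lemma~\ref{lem:tracker} with $c=o_i$ gives
\[
(1+\eps)rT<\Big(1+\frac\eps2\Big)rT+\frac{M+1}{2}\,r.
\]
This forces $r>0$ and $T<(M+1)/\eps\le4/\eps^2$.
So the branch has at most $k(1+4/\eps^2)<D$ steps, a contradiction.

The search tree has $O(k^D)$ nodes for $k\ge2$ and $D+1$ nodes for $k=1$. Each node takes $O(kd(n+M))$ operations.
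\end{proof}

\section{Arbitrary monotone norms}\label{sec:norm}

Let $f$ be a norm on $\R^P$ such that $f(y)\le f(z)$ whenever $0\le y\le z$. We minimize $f(\delta_X)$, where $\delta_X=(\dist(p,X))_{p\in P}$.
The norm is given by an oracle. For $y\ge0$ it returns $f(y)$ and a subgradient, that is, a vector $w\ge0$ with $\langle w,y\rangle=f(y)$ and $\langle w,z\rangle\le f(z)$ for all $z\ge0$.
Let $\Lambda=f(\one_P)/\min_pf(e_p)$, where $\one_S$ is the indicator vector of $S$.

\begin{theorem}\label{thm:norm}
There is a randomized algorithm that finds a $(1+\eps)$-approximation for \nkc{} in $\ell_1^d$ with probability at least $1/2$. It uses $2^{O(k^2\eps^{-3}\log(2k/\eps))}\poly(n,d,\log\Lambda)$ arithmetic operations and oracle calls.
\end{theorem}

The local scales, the greedy seeding and the sampling from a subgradient used below are adapted from Abbasi et al.~\cite{Abb}. We give full proofs, because their algorithm needs centers that satisfy all earlier requests and our trackers do not have this property.

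Put $\eta=\eps/5$ and $\kappa=\eta/k$.
Let $R$ be the radius of the greedy $2$-approximation for \kc. If $R=0$ we are done. Otherwise $\OPT$ lies between $\frac R2\min_pf(e_p)$ and $Rf(\one_P)$.
By trying $O(\eps^{-1}\log(2\Lambda))$ values, we may assume that we know a number $\beta$ with $\OPT\le\beta\le(1+\eta)\OPT$.
It suffices to find a solution of cost at most $(1+3\eta)\beta\le(1+\eps)\OPT$.

Fix an optimal solution $O=\{o_1,\dots,o_k\}$.
Let $P(x,\rho)$ be the set of input points within distance $\rho$ of $x$. For $x\in\R^d$ define
\[
u(x)=\min\{\rho>0:\ \rho\,f(\one_{P(x,\rho)})\ge\beta\}.
\]
This value can be computed by sorting the distances from $x$ and calling the oracle $n$ times.

\begin{lemma}\label{lem:scale}
The following hold.
\begin{enumerate}
\item[(a)] $|u(x)-u(x')|\le\|x-x'\|$ for all $x,x'$.
\item[(b)] $\dist(x,O)\le2u(x)$ for all $x$.
\item[(c)] If $|X|\le k$ and $S=\{p\in P:\dist(p,X)\le\kappa u(p)\}$, then the restriction of $\delta_X$ to $S$ has $f$-norm at most $\eta\beta$.
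\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $P(x,\rho)\subseteq P(x',\rho+\|x-x'\|)$.
If (b) failed, all points of $P(x,u(x))$ would be farther than $u(x)$ from $O$, and so $f(\delta_O)>\beta$.

For (c), split $S$ according to the nearest center in $X$.
In one part, let $p$ be the point farthest from the center, at distance $\rho\le\kappa u(p)$.
The whole part lies in $P(p,2\rho)$, and $2\rho<u(p)$.
For every $\rho'$ with $2\rho<\rho'<u(p)$, the definition of $u$ gives $f(\one_{P(p,2\rho)})<\beta/\rho'$.
Hence this part contributes at most $\rho\beta/u(p)\le\kappa\beta$. There are at most $k$ parts.
\end{proof}

To obtain starting points, scan $P$ in order of nondecreasing $u$. Mark $p$ if it is farther than $4u(p)$ from all points marked before it.

\begin{lemma}\label{lem:seed}
At most $k$ points are marked, and every $o_i$ is within distance $9u(o_i)$ of a marked point.
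\end{lemma}

\begin{proof}
Two marked points $p,p'$ satisfy $\|p-p'\|>2u(p)+2u(p')$. By Lemma~\ref{lem:scale}(b), they have different nearest centers in $O$.

For the second claim, pick a point $p$ in the nonempty set $P(o_i,u(o_i))$. Then $u(p)\le2u(o_i)$ by Lemma~\ref{lem:scale}(a), and some marked point is within distance $4u(p)$ of $p$.
\end{proof}

The algorithm is given in Pseudocode~\ref{alg:norm}.

\begin{algorithm}[t]
\SetAlgorithmName{Pseudocode}{}{}
\DontPrintSemicolon
start $k$ trackers of size $M=\lceil2/\eta\rceil$, each at a uniformly random marked point\;
\For{$\lceil123k^2/\eta^3\rceil$ iterations}{
 $X\gets$ the positions of the trackers\;
 \lIf{$f(\delta_X)\le(1+3\eta)\beta$}{\Return $X$}
 $y\gets\delta_X$ with every entry $y_p\le\kappa u(p)$ replaced by $0$\;
 $w\gets$ a subgradient of $f$ at $y$\;
 sample $p\in P$ with probability $w_py_p/f(y)$, and $i\in[k]$ uniformly\;
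 feed $p$ to tracker $i$\;
}
\caption{One trial for \nkc.}\label{alg:norm}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
By Lemma~\ref{lem:seed}, with probability at least $k^{-k}$ each tracker $i$ starts within distance $9u(o_i)$ of $o_i$. Assume that this happens.

Call an iteration \emph{lucky} if $y_p>(1+\eta)\dist(p,O)$ and $o_i$ is a nearest optimal center to $p$.
If the algorithm does not return, then $f(y)>(1+2\eta)\beta$ by Lemma~\ref{lem:scale}(c).
The points with $y_p\le(1+\eta)\dist(p,O)$ contribute at most $(1+\eta)\langle w,\delta_O\rangle\le(1+\eta)\beta$ to $\langle w,y\rangle$.
So, whatever happened earlier, the iteration is lucky with probability at least $\frac{\eta}{k(1+2\eta)}\ge\frac{\eta}{2k}$.

Suppose that all iterations are lucky and none returns.
Let $p$ be fed to tracker $i$ when its position is $x$.
Lemma~\ref{lem:scale}(a,b) gives $u(o_i)\le3u(p)$. Since $\|x-p\|\ge y_p>0$, we get
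\begin{equation}\label{eq:lucky}
\|x-p\|>(1+\eta)\|o_i-p\|\qquad\text{and}\qquad\|x-p\|>\kappa u(o_i)/3 .
\end{equation}
Let $L$ be the sum of these distances $\|x-p\|$ over all points fed to tracker $i$.
Lemma~\ref{lem:tracker} and the first inequality in~\eqref{eq:lucky} give
\[
L\le\frac{1+\eta/2}{1+\eta}\,L+\frac{9(M+1)}2\,u(o_i).
\]
As $M+1\le3/\eta$ and $1-\frac{1+\eta/2}{1+\eta}\ge\eta/3$, this yields $L\le41u(o_i)/\eta^2$.
By the second inequality in~\eqref{eq:lucky}, tracker $i$ is fed fewer than $123k/\eta^3$ points. Summing over $i$ contradicts the number of iterations.

Thus a trial returns a solution with probability at least $k^{-k}(\eta/2k)^{\lceil123k^2/\eta^3\rceil}$.
We repeat it a number of times equal to the inverse of this bound, for each candidate value of $\beta$, and output the best solution found.
\end{proof}

\section{Low-rank approximation in the column-sum norm}\label{sec:rank}

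This section is devoted to the following theorem.

\begin{theorem}\label{thm:rank}
Given a rational matrix $A$, an integer $k\ge1$ and $\eps$, one can deterministically compute a matrix $B$ of rank at most $k$ with $\|A-B\|_{1\to1}\le(1+\eps)\OPT$. The running time is $2^{\poly(k/\eps)}$ times a polynomial in the bit size of $A$.
\end{theorem}

We may assume that $A$ has rank greater than $k$, so $\OPT>0$.
Let $a_1,\dots,a_n$ be the columns of $A$. Let $b_1,\dots,b_n$ be the columns of an optimal matrix, and let $L$ be a $k$-dimensional subspace that contains them. Put $\eta=\eps/4$.

The plan is to write a basis of $L$ as $Z+Y$, where $Z$ comes from a short list and the columns of $Y$ have norm about $\OPT$ at most. We then learn $Y$ row by row. Every hypothesis has $k$ columns, so the rank constraint holds throughout.

We begin by selecting a few columns. For $I\subseteq[n]$ let
\[
H(I)=\Big\{\sum_{j\in I}\lambda_ja_j:\ \|\lambda\|\le2k\Big\},\qquad\rho(I)=\max_i\dist(a_i,H(I)),
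\]
with $H(\emptyset)=\{0\}$. Define $H^*(I)$ in the same way with $b_j$ in place of $a_j$. For all $i$ and $I$,
\begin{equation}\label{eq:transfer}
|\dist(a_i,H(I))-\dist(b_i,H^*(I))|\le(2k+1)\OPT.
\end{equation}
Starting from $I=\emptyset$, we add to $I$ the index of a column farthest from $H(I)$. We repeat this $m=k\lceil1+k\log_2(18k)\rceil$ times.

\begin{lemma}\label{lem:columns}
The final set $I$ satisfies $\rho(I)\le(4k+2)\OPT$.
\end{lemma}

\begin{proof}
Let $E$ be the $\ell_1$ unit ball of $L$. Determinants are taken with respect to a fixed basis of $L$.
For $J\subseteq[n]$ and $\tau>0$, let $S(J,\tau)=\{b_j:j\in J\}\cup\tau E$. Let $\Delta(J,\tau)>0$ be the largest absolute determinant of $k$ vectors from $S(J,\tau)$.
Let $v_l(J)$ be the largest absolute determinant of $l$ vectors from $\{b_j:j\in J\}$ and $k-l$ vectors from $E$, or $0$ if there is no such choice. Then
\[
\Delta(J,\tau)=\max_{0\le l\le k}\tau^{k-l}v_l(J).
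\]

Consider a step that extends $I$ to $I'=I\cup\{i\}$ while $\rho:=\rho(I)>(4k+2)\OPT$. Put $\tau=\rho/(8k)$.
By~\eqref{eq:transfer}, $b_i$ is farther than $\rho/2$ from $H^*(I)$, and every $b_j$ is within distance $2\rho$ of $H^*(I)$.

Take a basis attaining $\Delta(I,\tau)$.
If all coefficients of $b_i$ in this basis were in $[-2,2]$, then $b_i$ would be within distance $2k\tau=\rho/4$ of $H^*(I)$. So Lemma~\ref{lem:cramer} gives
\begin{equation}\label{eq:double}
\Delta(I',\tau)>2\Delta(I,\tau).
\end{equation}
On the other hand, every $b_j$ is a point of $H^*(I)$ plus a vector of $L$ of norm at most $16k\tau$.
Hence every vector of $S([n],\tau)$ is a combination of vectors of $S(I,\tau)$ whose coefficients have absolute sum at most $18k$. By multilinearity,
\begin{equation}\label{eq:nearmax}
\Delta([n],\tau)\le(18k)^k\Delta(I,\tau).
\end{equation}

Charge the step to an $l$ with $\Delta(I',\tau)=\tau^{k-l}v_l(I')$.
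By~\eqref{eq:double} and~\eqref{eq:nearmax},
\[
v_l(I')>2v_l(I)\qquad\text{and}\qquad v_l(I')\ge(18k)^{-k}v_l([n]).
\]
These inequalities do not involve $\tau$. The value $v_l(I)$ never decreases and never exceeds $v_l([n])$, and $v_0$ is constant.
So $l=0$ is never charged, and each $l\in[k]$ is charged at most $1+k\log_2(18k)$ times.

Thus at most $m$ steps can be made with $\rho(I)>(4k+2)\OPT$, however long the process is continued. Since $\rho(I)$ never increases, the lemma follows.
\end{proof}

From now on $I$ is the final set.
A \emph{frame} is a $d\times k$ matrix each of whose columns is either zero or a column $a_j$ with $j\in I$. There are at most $(m+1)^k$ frames.

\begin{lemma}\label{lem:frame}
For every $r\ge\OPT$ there are a frame $Z$, a $d\times k$ matrix $Y$ with columns of norm at most $r$, and vectors $c_1^*,\dots,c_n^*\in\R^k$ such that $b_i=(Z+Y)c_i^*$ and $\|c_i^*\|\le11k^2$ for all $i$.
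\end{lemma}

\begin{proof}
Let $u_1,\dots,u_k$ be a basis attaining $\Delta(I,r)$.
If $u_l=b_j$ for some $j\in I$, let the $l$-th column of $Z$ be $a_j$. Otherwise $u_l\in rE$, and we let this column be zero.
Put $Y=(u_1,\dots,u_k)-Z$. Its columns have norm at most $r$.

By Lemma~\ref{lem:columns} and~\eqref{eq:transfer}, each $b_i$ is a point of $H^*(I)$ plus a vector of $L$ of norm at most $(6k+3)r$.
By Lemma~\ref{lem:cramer}, each of its $k$ coefficients in our basis has absolute value at most $2k+(6k+3)\le11k$.
\end{proof}

Let $R$ be the minimum, over all frames, of the largest distance from a column of $A$ to the column span of the frame.
Lemma~\ref{lem:frame} with $r=\OPT$ shows that $\OPT\le R\le(11k^2+1)\OPT$.
We try all frames and $O(\eps^{-1}\log(2k))$ values of $r$. So we may assume that we know an $r$ with $\OPT\le r\le(1+\eta)\OPT$, and the frame $Z$ that Lemma~\ref{lem:frame} provides for it. Put $\Gamma=12k^2$.

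The next step is to discretize the coefficient vectors. The columns of $Z$ can be much longer than $r$, so the grid has to be adapted to $Z$.

\begin{lemma}\label{lem:list}
For each $i$ one can compute a list $\mathcal C_i$ of $2^{O(k^2)}\eta^{-k}$ vectors, in time polynomial in this number and the input size, with the following properties.
Every $c\in\mathcal C_i$ satisfies $\|c\|\le\Gamma$ and $\|a_i-Zc\|\le(\Gamma+1)r$.
Some $c\in\mathcal C_i$ satisfies $\|a_i-(Z+Y)c\|\le(1+\eta)r$.
\end{lemma}

\begin{proof}
We have $\|c_i^*\|\le\Gamma-1$ and $\|a_i-Zc_i^*\|\le r+11k^2r\le\Gamma r$.
By linear programming, find any $\hat c$ with $\|\hat c\|\le\Gamma$ and $\|a_i-Z\hat c\|\le\Gamma r$. (If there is none, then the guess of $Z$ and $r$ was wrong, and we discard it.)
In the norm $\nu(c)=\|Zc\|+r\|c\|$ on $\R^k$ we have $\nu(c_i^*-\hat c)\le4\Gamma r$.

For $l\in[k]$, subtract from $e_l$ a $\nu$-nearest vector in the span of $e_1,\dots,e_{l-1}$, and scale the result to a vector $w_l$ with $\nu(w_l)=1$. This is again a linear program.
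The $\nu$-distance from $w_l$ to the span of $w_1,\dots,w_{l-1}$ is $1$.
Hence $v=\sum_l\lambda_lw_l$ satisfies $|\lambda_k|\le\nu(v)$ and $\nu(v-\lambda_kw_k)\le2\nu(v)$. By induction, $|\lambda_l|\le2^k\nu(v)$ for all $l$.

List the vectors $\hat c+\sum_l\lambda_lw_l$ in which each $\lambda_l$ is an integer multiple of $\eta r/k$ with $|\lambda_l|\le2^{k+2}\Gamma r$. Keep those that satisfy the first two bounds of the lemma.
Rounding the coefficients of $c_i^*-\hat c$ towards zero gives a listed vector $c$ with $\nu(c-c_i^*)\le\eta r$.
This vector is kept, because $\|c-c_i^*\|\le\eta$ and $\|Z(c-c_i^*)\|\le\eta r$.
Finally, $\|(Z+Y)(c-c_i^*)\|\le\nu(c-c_i^*)\le\eta r$, which gives the last claim.
\end{proof}

It remains to give the learner for a single row. It is projected online gradient descent~\cite{Zin} in which both the step and the domain grow with the labels seen so far. Learners that adapt to an unknown scale are a known theme; see~\cite{OP}. We need the following form of the bound, which has no additive constant.

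\begin{lemma}\label{lem:row}
Let $\delta\in(0,1]$ and $T=\lceil3k/\delta^2\rceil^2$.
Consider $T$ rounds. In round $t$ a learner outputs $x_t\in\R^k$, and then receives $h_t\in\R^k$ with $\|h_t\|\le1$ and a label $q_t\in\R$. Let $\ell_t(x)=|q_t-\langle x,h_t\rangle|$.
There is a deterministic learner such that for every $u\in\R^k$,
\[
\sum_{t=1}^T\ell_t(x_t)\le\sum_{t=1}^T\ell_t(u)+\delta\sum_{t=1}^T|q_t|+2\delta T\|u\|_\infty .
\]
\end{lemma}

\begin{proof}
Put $R_t=\frac1{\delta T}\sum_{s<t}|q_s|$ and $\alpha_t=R_t/\sqrt T$. Both are nondecreasing in $t$.
Let $g_t=\mathrm{sign}(\langle x_t,h_t\rangle-q_t)\,h_t$. This is a subgradient of $\ell_t$ at $x_t$, and $\|g_t\|_2\le1$.
Start with $x_1=0$. Obtain $x_{t+1}$ from $x_t-\alpha_tg_t$ by clipping each coordinate to $[-R_t,R_t]$.

Suppose that $R_t>0$ and $\|v\|_\infty\le R_t$. Clipping does not increase the Euclidean distance to $v$, so
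\[
\ell_t(x_t)-\ell_t(v)\le\langle g_t,x_t-v\rangle\le\frac{\|x_t-v\|_2^2-\|x_{t+1}-v\|_2^2}{2\alpha_t}+\frac{\alpha_t}2 .
\]
Since $1/\alpha_t$ is nonincreasing, it follows that whenever $R_a>0$ and $\|v\|_\infty\le R_a$,
\begin{equation}\label{eq:ogd}
\sum_{t=a}^b\big(\ell_t(x_t)-\ell_t(v)\big)\le\frac{\|x_a-v\|_2^2}{2\alpha_a}+\sum_{t=a}^b\frac{\alpha_t}2 .
\end{equation}

Let $\mu=\|u\|_\infty$. Let $\tau\ge2$ be the first round with $R_\tau>\mu$, or $\tau=T+1$ if there is none.
Before round $\tau$ we compare the learner with $0$.
We have $x_t=0$ up to and including the first round with $R_t>0$. So~\eqref{eq:ogd} with $v=0$ gives
\[
\sum_{t<\tau}\big(\ell_t(x_t)-\ell_t(0)\big)\le\sum_{t<\tau}\frac{\alpha_t}2 .
\]
The difference $\ell_t(0)-\ell_t(u)$ is at most $|q_t|$ and also at most $\mu$. Using the second bound for $t=\tau-1$ and the first for all earlier rounds,
\[
\sum_{t<\tau}\big(\ell_t(0)-\ell_t(u)\big)\le\delta TR_{\tau-1}+\mu\le2\delta T\mu .
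\]
If $\tau\le T$, then $\|x_\tau-u\|_2^2\le4kR_\tau^2$. So~\eqref{eq:ogd} with $v=u$ gives
\[
\sum_{t\ge\tau}\big(\ell_t(x_t)-\ell_t(u)\big)\le2kR_\tau\sqrt T+\sum_{t\ge\tau}\frac{\alpha_t}2 .
\]
Add the three bounds. Apart from $2\delta T\mu$, the right-hand sides sum to at most
\[
\Big(2k+\frac12\Big)R_T\sqrt T\le\frac{3k}{\delta\sqrt T}\sum_t|q_t|\le\delta\sum_t|q_t|.\qedhere
\]
\end{proof}

We run $d$ copies of this learner, one for each row, with $\delta=\eta/(37k^3)$. Thus $T=O(k^{14}/\eps^4)$. The search is shown in Pseudocode~\ref{alg:rank}. We output the best matrix recorded over all guesses and branches.

\begin{algorithm}[t]
\SetAlgorithmName{Pseudocode}{}{}
\DontPrintSemicolon
\For{$t=1,\dots,T$}{
 $Y_t\gets$ the matrix whose $j$-th row is the output of learner $j$ divided by $\Gamma$\;
 $B_t\gets$ the matrix whose $i$-th column is a point nearest to $a_i$ in the column span of $Z+Y_t$; record $B_t$\;
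 $i_t\gets$ the index of a column of $A-B_t$ with the largest norm\;
 branch over all $c_t\in\mathcal C_{i_t}$\;
 give each learner $j$ the vector $c_t/\Gamma$, with the $j$-th entry of $a_{i_t}-Zc_t$ as its label\;
}
\caption{The search for \lra, given $Z$ and $r$.}\label{alg:rank}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Every recorded matrix has rank at most $k$.
For the correct $Z$ and $r$, follow the branch in which each $c_t$ satisfies $\|a_{i_t}-(Z+Y)c_t\|\le(1+\eta)r$. It exists by Lemma~\ref{lem:list}.

Apply Lemma~\ref{lem:row} to learner $j$, with $u$ equal to $\Gamma$ times the $j$-th row of $Y$, and sum over $j$.
The absolute values of all labels sum to at most $T(\Gamma+1)r$. The $\ell_\infty$ norms of the rows of $Y$ sum to at most $kr$. Therefore
\[
\sum_{t=1}^T\|a_{i_t}-(Z+Y_t)c_t\|\le T(1+\eta)r+\delta T(\Gamma+1)r+2\delta T\Gamma kr\le T(1+2\eta)r ,
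\]
where we used $\Gamma+1+2\Gamma k\le37k^3$.
By the choice of $i_t$, the $t$-th term on the left is at least $\|A-B_t\|_{1\to1}$. So for some $t$,
\[
\|A-B_t\|_{1\to1}\le(1+2\eta)(1+\eta)\OPT\le(1+\eps)\OPT.
\]

For each guess, the search tree has depth $T$ and degree $2^{O(k^2)}\eta^{-k}$, and each node solves $n$ linear programs.
The learners use only rational arithmetic, since $\sqrt T$ is an integer.
Each entry of $\Gamma Y_t$ is a sum of at most $T$ terms, and each term is zero or, up to sign, a number $R_s$ or $\alpha_s$ times an entry of $c_s/\Gamma$. These terms depend only on the input and on the chosen list elements.
Hence all numbers have bit size polynomial in $T$ and in the size of $A$, and the running time is as claimed.
\end{proof}

\section{Further research}\label{sec:further}

Several questions remain open.
Our exponent for \nkc{} is roughly $k^2/\eps^3$, compared with roughly $k/\eps^2$ for \kc, and the algorithm is randomized. It would be good to remove either difference.
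For \lra{} the polynomial in the exponent has a large degree, which we have not tried to optimize, and we have no comparable lower bound.
Finally, our learners rely on the $\ell_1$ norm being a sum over coordinates. Does \kc{} have an EPAS for the trace norm of matrices, where no such decomposition is available?

\end{document}
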